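\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino,fullpage,indentfirst}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fk}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\gk}{\mathfrak g}
\newcommand{\wht}{\widehat}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\Real}{\operatorname{Re}}

\numberwithin{equation}{section}

\title{An elementary proof of polynomial energy bounds for WZW-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We give a short proof of Gui's theorem on the energy bounds of intertwining operators of the unitary affine VOAs $V^l_{\fk f_4}$. It uses the Sugawara formula and the top singular vectors of a finite matrix. It has no case distinctions, and covers every simple Lie algebra, every level, and every charge space.
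\end{abstract}

\tableofcontents

\section{Introduction}

To compare the fusion of VOA modules with the Connes fusion of conformal net representations, one smears intertwining operators against test functions. This requires control of their modes by a power of $L_0$, that is, \emph{polynomial energy bounds} \cite{CKLW18,Gui19a}. For the unitary affine VOAs $V^l_\gk$ and suitable charge spaces, such bounds are due to Wassermann in type $A$ \cite{Was98}, to Toledano-Laredo in type $D$ \cite{TL04}, and to Gui in types $BCG$ \cite{Gui19b}. Gui also treated all charge spaces in types $ADE$, using coset $W$-algebras \cite{Gui20b}.

The last type, $F_4$, was settled in \cite{Gui20c}. The main theorem there states that the irreducible intertwining operators of $V^l_{\fk f_4}$ with charge space $L_{\fk f_4}(\lambda_4,l)$ are energy-bounded, where $\lambda_4$ is the highest weight of the $26$-dimensional representation. At levels $1$ and $2$ this is deduced, through conformal embeddings, from the bounds for types $A$ and $C$ and for the Virasoro discrete series. The higher levels are reduced to nine fundamental types of intertwining operators. Five of these need further arguments, partly based on computer calculations of multiplicities.

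A general approach appeared recently in the preprint \cite{OAI26}. As outlined in its section 1.3, it obtains bounds for all intertwining operators between unitary modules of a simple unitary strongly rational VOA. The route is to construct the conformal net, to bound the creation fields by means of annuli, to integrate the modules to representations of the net, and to transfer the bounds using the fusion product and its rigidity. For energy bounds of the vertex operators in the vacuum module, see also \cite{CT23}, \cite[section 5.2]{HT26}, and \cite{WY26}.

In this article we prove directly that \emph{every irreducible intertwining operator of every $V_\gk^l$ is energy-bounded} (Thm.~\ref{main}). For primary fields the order of the bound is explicit and independent of the level. In view of \cite{OAI26} we do not claim the qualitative statement as new. Our contribution is the proof, which uses none of the results above. It needs no fusion rules, subalgebras, conformal nets, tensor categories, or convergence of correlation functions. Its inputs are the commutation relations with the currents, the Sugawara formula, and the fact that no weight of an integrable highest weight module has larger square length than the highest weight.

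Let us describe the argument. Evaluate the primary field at $z=1$, cut it off to a finite matrix, and multiply it on both sides by $q^D$, where $0<q<1$ and $D$ is $L_0$ minus its lowest eigenvalue. We want the norm of this matrix to grow at most like a power of $(1-q)^{-1}$, uniformly in the cutoff.
\begin{enumerate}
\item The derivative of the logarithm of the norm with respect to $\log q$ is the sum of the mean energies of the top singular vectors $\xi,\eta$.
\item By the Sugawara formula, this sum is at most the sum of $\nm{X(m)\xi}^2+\nm{X(m)\eta}^2$ over all $m\geq1$ and all $X$ in a basis of $\gk$.
\item Commuting $X(m)$ through the two equations that define $\xi$ and $\eta$ shows that each of these terms is $O(q^{2m})$, up to a small error caused by the cutoff.
\end{enumerate}
So the logarithmic derivative is $O((1-q)^{-1})$, and one integration finishes the proof.

Some of the ingredients are familiar. Step 1 is the Hellmann--Feynman formula. Estimating currents by the Sugawara formula is standard, see \cite{GW84,TL04}. Operators of the form $q^{L_0}\mc Y(u,z)q^{L_0}$ were studied for WZW-models by K\"onig and Scholz \cite{KS17}. Step 3 resembles the pull-through argument of Glimm--Jaffe and Fr\"ohlich, which bounds the particle number of a ground state in constructive field theory. The passage from primary fields to descendants follows \cite[proposition 6.1]{CKLW18} and \cite[corollary 3.7]{Gui19a}, and we include its proof. The point we have not seen elsewhere is the cancellation \eqref{cancel} in step 3.

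The main theorem is stated in section \ref{secdef} and proved in sections \ref{secsug}--\ref{secproof}. In \cite{Gui20c} it is also shown that $L_{\fk f_4}(\lambda_4,l)$ generates all irreducible modules under fusion, so that this one charge space is ``sufficient''. Once all charge spaces are covered, that step is no longer needed. For completeness we give a short proof of it in section \ref{secfus}.

\section{Energy-bounded intertwining operators}\label{secdef}

The facts recalled in this section are standard; see \cite{Kac90,FZ92,DL14}. Let $\gk$ be a finite dimensional complex simple Lie algebra, with the antilinear involution $*$ that equals $-1$ on a compact real form. Let $\theta$ be the highest root and $\rho$ the half sum of the positive roots. The invariant inner product is normalized by $(\theta|\theta)=2$, and the dual Coxeter number is $h^\vee=(\rho|\theta)+1$. Fix an orthonormal basis $\{X_a\}$ of $\gk$ with $X_a^*=X_a$. On the irreducible unitary $\gk$-module $L_\gk(\lambda)$ with highest weight $\lambda$, the Casimir operator $\sum_aX_a^2$ is the scalar
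\begin{align*}
C_\lambda=(\lambda|\lambda)+2(\lambda|\rho).
\end{align*}

Fix a level $l\in\{1,2,3,\dots\}$, and let $P_+(\gk,l)$ consist of the dominant integral weights $\lambda$ with $(\lambda|\theta)\leq l$. The irreducible modules of $V^l_\gk$ are the integrable highest weight modules
\begin{align*}
W_\lambda=L_\gk(\lambda,l),\qquad\lambda\in P_+(\gk,l),
\end{align*}
of the affine Lie algebra $\wht\gk$. Each has an inner product $\bk{\cdot|\cdot}$, linear in the first variable, for which the modes of the currents satisfy $X(m)^*=X^*(-m)$. We do not complete these spaces. On $W_\lambda$ we have the \textbf{Sugawara formula}
\begin{align}
2(l+h^\vee)L_0=\sum_aX_a(0)^2+2\sum_{m\geq1}\sum_aX_a(-m)X_a(m).\label{sug}
\end{align}
The lowest eigenvalue of $L_0$ is $\Delta_\lambda=\frac{C_\lambda}{2(l+h^\vee)}\geq0$. Put $D=L_0-\Delta_\lambda$. Its eigenspaces $W_\lambda(n)$, $n=0,1,2,\dots$, are finite dimensional and mutually orthogonal, and $W_\lambda(0)=L_\gk(\lambda)$. The operator $X(m)$ maps $W_\lambda(n)$ into $W_\lambda(n-m)$. Let $P_N$ be the orthogonal projection onto $W_\lambda(0)\oplus\cdots\oplus W_\lambda(N)$. We use the symbols $D$ and $P_N$ on every irreducible module.

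Let $\mc Y(u,z)=\sum_{s\in\mathbb R}\mc Y(u)_sz^{-s-1}$ be an intertwining operator with \textbf{charge space} $W_\lambda$, \textbf{source space} $W_\mu$, and \textbf{target space} $W_\nu$. Thus $\mc Y(u)_s:W_\mu\to W_\nu$ depends linearly on $u\in W_\lambda$. We use only three consequences of the Jacobi identity and the $L_{-1}$-derivative property:
\begin{align}
[L_0,\mc Y(u)_s]&=(\Delta-s-1)\mc Y(u)_s&&\text{if }L_0u=\Delta u,\label{grade}\\
[X(m),\mc Y(u)_s]&=\mc Y(Xu)_{s+m}&&\text{if }u\in L_\gk(\lambda),\label{prim}\\
\mc Y(X(-1)u)_s&=\sum_{p\geq1}X(-p)\mc Y(u)_{s+p-1}+\sum_{p\geq0}\mc Y(u)_{s-p-1}X(p)&&\text{if }u\in W_\lambda.\label{desc}
\end{align}
By \eqref{grade}, for any $u\in W_\lambda$, $w\in W_\mu$, $\omega\in W_\nu$, the sum
\begin{align*}
\bk{\mc Y(u,1)w|\omega}:=\sum_s\bk{\mc Y(u)_sw|\omega}
\end{align*}
is finite. In particular, $P_N\mc Y(u,1)P_N$ is a well-defined map between finite dimensional inner product spaces.

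For a homogeneous $u\in W_\lambda$ and $\kappa\geq0$, we say that $\mc Y(u,z)$ satisfies \textbf{energy bounds with exponent $\kappa$} if there is $M\geq0$ such that
\begin{align}
\nm{\mc Y(u)_sw}\leq M(1+|s|)^\kappa\nm{(1+L_0)^\kappa w}\qquad(s\in\mathbb R,\ w\in W_\mu).\label{eb}
\end{align}
We call $\mc Y$ \textbf{energy-bounded} if each homogeneous $u$ admits such an exponent.

\begin{thm}\label{main}
Let $\gk$ be any complex simple Lie algebra, $l$ any positive integer, and $\lambda,\mu,\nu\in P_+(\gk,l)$. Every intertwining operator $\mc Y$ of $V^l_\gk$ with charge space $W_\lambda$, source space $W_\mu$, and target space $W_\nu$ is energy-bounded. If $u\in L_\gk(\lambda)$, then $\mc Y(u,z)$ satisfies energy bounds with exponent $2C_\lambda$.
\end{thm}

The main theorem of \cite{Gui20c} is the first assertion for $\gk=\fk f_4$ and $\lambda=\lambda_4$. We fix $\mc Y$ until the end of section \ref{secproof}.

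\section{Two consequences of the Sugawara formula}\label{secsug}

The first consequence is that the energy controls the currents. This reduces the theorem to an estimate for a sequence of matrices. For $u\in W_\lambda$, set
\begin{align*}
M_N(u)=\nm{P_N\mc Y(u,1)P_N}.
\end{align*}

\begin{lm}\label{reduce}
(a) If $u$ is homogeneous and $M_N(u)\leq M(1+N)^\kappa$ for all $N\geq 0$, then $\mc Y(u,z)$ satisfies energy bounds with exponent $\kappa$.

(b) If $M_N(u)$ grows at most polynomially in $N$ for each $u\in L_\gk(\lambda)$, then it does so for each $u\in W_\lambda$.
\end{lm}

\begin{proof}
(a) Let $L_0u=\Delta u$ and $d=\Delta+\Delta_\mu-\Delta_\nu-s-1$. By \eqref{grade}, $\mc Y(u)_s$ vanishes unless $d\in\mathbb Z$, and it maps $W_\mu(n)$ into $W_\nu(n+d)$. This restriction is a block of $P_N\mc Y(u,1)P_N$ for $N=n+|d|$, so its norm is at most $M(1+|d|)^\kappa(1+n)^\kappa$. The images for different $n$ are orthogonal, and $n\leq n+\Delta_\mu$. This gives \eqref{eb}, with a larger constant.

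(b) All terms on the right of \eqref{sug} are positive operators. Hence there is $c$ such that $\nm{X_a(p)P_N}\leq c(1+N)^{1/2}$ on $W_\mu$ and on $W_\nu$, for all $a$ and all $p,N\geq0$. For $w\in P_NW_\mu$ and $\omega\in P_NW_\nu$, equation \eqref{desc} gives
\begin{align*}
\bk{\mc Y(X_a(-1)u,1)w|\omega}=\sum_{p=1}^N\bk{\mc Y(u,1)w|X_a(p)\omega}+\sum_{p=0}^N\bk{\mc Y(u,1)X_a(p)w|\omega}.
\end{align*}
These $X_a(p)$ preserve the range of $P_N$, so $M_N(X_a(-1)u)\leq2c(1+N)^{3/2}M_N(u)$. Since $\gk=[\gk,\gk]$, the operators $X_a(-1)$ generate all negative modes. Thus $W_\lambda$ is spanned by the vectors $X_{a_1}(-1)\cdots X_{a_n}(-1)u$ with $n\geq 0$ and $u\in L_\gk(\lambda)$, and (b) follows by induction on $n$.
\end{proof}

The second consequence goes in the opposite direction: the positive modes of the currents control the energy.

\begin{lm}\label{coercive}
For any $\mu\in P_+(\gk,l)$ and $w\in W_\mu$,
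\begin{align*}
\bk{Dw|w}\leq\sum_{m\geq1}\sum_a\nm{X_a(m)w}^2.
\end{align*}
\end{lm}

\begin{proof}
Decompose each $W_\mu(n)$ orthogonally into irreducible $\gk$-modules. By \eqref{sug}, on a summand with highest weight $\gamma$ the operator $\sum_{m\geq1}\sum_aX_a(-m)X_a(m)$ is the scalar
\begin{align}
(l+h^\vee)n-\tfrac12(C_\gamma-C_\mu).\label{scalar}
\end{align}
We must show that this is at least $n$.

In the usual notation for affine weights, $W_\mu$ has highest weight $\wht\mu=\mu+l\Lambda_0$, and $\wht\gamma=\gamma+l\Lambda_0-n\delta$ is one of its weights. So $\wht\mu-\wht\gamma$ is a sum of simple roots of $\wht\gk$, in which $\alpha_0=\delta-\theta$ occurs $n$ times. Hence $\mu+n\theta-\gamma$ is a sum of simple roots of $\gk$, and
\begin{align*}
(\gamma|\rho)\leq(\mu|\rho)+(h^\vee-1)n.
\end{align*}
Moreover $(\wht\gamma|\wht\gamma)\leq(\wht\mu|\wht\mu)$ by \cite[proposition 11.4(a)]{Kac90}. (Indeed, $\wht\gamma$ is conjugate under the affine Weyl group to a dominant weight $\wht\gamma'$ of $W_\mu$, and $(\wht\mu+\wht\gamma'|\wht\mu-\wht\gamma')\geq0$.) This says that
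\begin{align*}
(\gamma|\gamma)\leq(\mu|\mu)+2ln.
\end{align*}
Therefore $C_\gamma-C_\mu\leq2(l+h^\vee-1)n$, and \eqref{scalar} is at least $n$.
\end{proof}

\section{The singular vectors of a damped primary field}\label{secsing}

Let $H=L_\gk(\lambda)\otimes W_\mu$. The operators $D$, $P_N$, $X(m)$ act on $H$ through the second factor. We write $\pi(X)$ for the action of $X\in\gk$ on the first factor. Expanding in an orthonormal basis of $L_\gk(\lambda)$ shows that lemma \ref{coercive} also holds for vectors of $H$. Define
\begin{align*}
T_N:P_NH\to P_NW_\nu,\qquad T_N(u\otimes w)=P_N\mc Y(u,1)w,
\end{align*}
and, for $0\leq q\leq1$,
\begin{align*}
A_N(q)=q^DT_Nq^D,\qquad f_N(q)=\nm{A_N(q)}.
\end{align*}
Here $0^D=P_0$. Thus $f_N(0)=\nm{T_0}$ for all $N$, and $f_N(q)$ is non-decreasing in $N$.

The matrix coefficients of $A_N(q)$ are given by the restriction to $P_NH\times P_NW_\nu$ of the sesquilinear form
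\begin{align*}
B:H\times W_\nu\to\mathbb C,\qquad B(u\otimes w,\omega)=\bk{\mc Y(u,1)q^Dw|q^D\omega}.
\end{align*}
Let $X=X^*\in\gk$, $m\geq1$, and $r=q^m$. Then $X(m)q^D=rq^DX(m)$ and $q^DX(-m)=rX(-m)q^D$. Summing \eqref{prim} over $s$ gives $[X(\pm m),\mc Y(u,1)]=\mc Y(Xu,1)$ in the sense of matrix coefficients. Hence, for all $\zeta\in H$ and $\omega\in W_\nu$,
\begin{align}
B\big(\zeta,X(-m)\omega\big)&=B\big(r\pi(X)\zeta+r^2X(m)\zeta,\omega\big),\label{ward1}\\
B\big(X(-m)\zeta+r\pi(X)\zeta,\omega\big)&=r^2B\big(\zeta,X(m)\omega\big).\label{ward2}
\end{align}

The following estimate is the heart of the proof. Set
\begin{align*}
\varepsilon_N(q)=\frac{2C_\lambda}{N(1-q^2)^3}.
\end{align*}

\begin{pp}\label{key}
Let $N\geq1$ and $0<q<1$, and assume $f=f_N(q)>0$. Let $\xi\in P_NH$ and $\eta\in P_NW_\nu$ be unit vectors with $A_N(q)\xi=f\eta$ and $A_N(q)^*\eta=f\xi$. Then $E=\bk{D\xi|\xi}+\bk{D\eta|\eta}$ satisfies
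\begin{align*}
\big(1-\varepsilon_N(q)\big)E\leq\frac{4C_\lambda q^2}{1-q^2}.
\end{align*}
\end{pp}

\begin{proof}
For all $\zeta\in P_NH$ and $\omega\in P_NW_\nu$ we have
\begin{align}
B(\xi,\omega)=f\bk{\eta|\omega},\qquad B(\zeta,\eta)=f\bk{\zeta|\xi},\qquad|B(\zeta,\omega)|\leq f\nm\zeta\nm\omega.\label{sing}
\end{align}
Fix $X=X_a$ and $1\leq m\leq N$. Put $r=q^m$ and
\begin{gather*}
x=X(m)\xi,\qquad y=X(m)\eta,\\
v=\pi(X)\xi,\qquad v'=P_{N-m}v,\qquad v''=v-v'.
\end{gather*}
The vectors $x,y,v'$ lie in the range of $P_{N-m}$, so $X(-m)$ maps them into the range of $P_N$. This is what allows us to use \eqref{sing} below.

Take $\zeta=\xi$ and $\omega=y$ in \eqref{ward1}. The left side is $f\bk{\eta|X(-m)y}=f\nm y^2$, and the right side is $B(rv+r^2x,y)$. Hence
\begin{align}
\nm y\leq\nm{rv+r^2x}.\label{ineq1}
\end{align}
Next take $\zeta=x+rv'$ and $\omega=\eta$ in \eqref{ward2}. The left side is $f\bk{\zeta|x+rv}=f\nm\zeta^2$, and the right side is $r^2B(\zeta,y)$. Hence
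\begin{align}
\nm{x+rv'}\leq r^2\nm y.\label{ineq2}
\end{align}
Since $\bk{x|v'}=\bk{x|v}$, the squares of these inequalities read
\begin{gather*}
\nm y^2\leq r^2\nm v^2+2r^3\Real\bk{x|v}+r^4\nm x^2,\\
\nm x^2+2r\Real\bk{x|v}+r^2\nm{v'}^2\leq r^4\nm y^2.
\end{gather*}
Adding them, we obtain
\begin{align}
\boxed{~(1-r^4)\big(\nm x^2+\nm y^2\big)\leq-2r(1-r^2)\Real\bk{x|v}+r^2\nm{v''}^2.~}\label{cancel}
\end{align}
Apart from the cutoff term, both sides contain the factor $1-r^2$. Divide by it, and use $1+r^2\geq1$, $1-r^2\geq1-q^2$, and $2r|\bk{x|v}|\leq\frac12\nm x^2+2r^2\nm v^2$. This gives
\begin{align}
\nm{X_a(m)\xi}^2+\nm{X_a(m)\eta}^2\leq4q^{2m}\nm v^2+\frac{2q^{2m}}{1-q^2}\nm{v''}^2.\label{onemode}
\end{align}

We now sum over $a$. The terms $\nm v^2$ add up to $C_\lambda$. As $\pi(X_a)$ commutes with $P_{N-m}$, the terms $\nm{v''}^2$ add up to
\begin{align*}
C_\lambda\nm{(1-P_{N-m})\xi}^2\leq C_\lambda\frac{\bk{D\xi|\xi}}{N-m+1}\leq C_\lambda\frac mNE,
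\end{align*}
where we used $m(N-m+1)-N=(m-1)(N-m)\geq0$. Finally we sum over $1\leq m\leq N$. The modes with $m>N$ kill $\xi$ and $\eta$, so lemma \ref{coercive} yields
\begin{align*}
E\leq4C_\lambda\sum_{m\geq1}q^{2m}+\frac{2C_\lambda E}{N(1-q^2)}\sum_{m\geq1}mq^{2m}\leq\frac{4C_\lambda q^2}{1-q^2}+\varepsilon_N(q)E,
\end{align*}
as required.
\end{proof}

\section{Proof of the energy bounds}\label{secproof}

\begin{pp}\label{damped}
For all $N\geq0$ and $0\leq q<1$ we have $f_N(q)\leq\nm{T_0}(1-q^2)^{-2C_\lambda}$.
\end{pp}

\begin{proof}
Fix $q_0\in(0,1)$. Let $N\geq 1$ be so large that $\varepsilon_N(q_0)<1$, and put $\kappa_N=2C_\lambda/(1-\varepsilon_N(q_0))$. We claim that
\begin{align}
f_N(q_0)\leq\nm{T_0}(1-q_0^2)^{-\kappa_N}.\label{claim}
\end{align}
This suffices, because $f_N(q_0)$ is non-decreasing in $N$ and $\kappa_N\to2C_\lambda$ as $N\to\infty$.

We may assume $T_N\neq0$, so that $f_N(q)>0$ for $q>0$. Being the norm of a matrix polynomial, $f_N$ is Lipschitz on $[0,1]$. Let $q\in(0,q_0)$ be a point where it is differentiable. By the singular value decomposition we can choose $\xi,\eta$ as in proposition \ref{key}. The function $t\mapsto f_N(t)-\Real\bk{A_N(t)\xi|\eta}$ is non-negative and vanishes at $t=q$, so its derivative vanishes there. Since $qA_N'(q)=DA_N(q)+A_N(q)D$, we get
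\begin{align*}
qf_N'(q)=\Real\big(\bk{DA_N(q)\xi|\eta}+\bk{D\xi|A_N(q)^*\eta}\big)=f_N(q)E.
\end{align*}
By proposition \ref{key} and $\varepsilon_N(q)\leq\varepsilon_N(q_0)$,
\begin{align*}
f_N'(q)\leq\frac{2\kappa_Nq}{1-q^2}f_N(q).
\end{align*}
So the Lipschitz function $(1-q^2)^{\kappa_N}f_N(q)$ on $[0,q_0]$ has non-positive derivative almost everywhere, and is therefore non-increasing. Its value at $0$ is $\nm{T_0}$. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
For $N\geq1$, take $q^2=N/(N+1)$. Then $q^{-2N}=(1+1/N)^N\leq e$, and proposition \ref{damped} gives
\begin{align*}
\nm{T_N}=\nm{q^{-D}A_N(q)q^{-D}}\leq q^{-2N}f_N(q)\leq e\nm{T_0}(1+N)^{2C_\lambda}.
\end{align*}
The resulting bound on $\nm{T_N}$ is trivially true for $N=0$ as well. For $u\in L_\gk(\lambda)$ we have $M_N(u)\leq\nm u\nm{T_N}$. Both assertions now follow from lemma \ref{reduce}.
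\end{proof}

\begin{rem}
The exponent $2C_\lambda$, which is $24$ for the weight $\lambda_4$ of $\fk f_4$, is not meant to be sharp. For instance, the modes of the vector primary fields of types $A$ and $C$ are bounded operators \cite{Was98,Gui19b}. The theorem of \cite{Gui20c} does not specify an exponent.
\end{rem}

\section{The fusion products of \texorpdfstring{$L_{\fk f_4}(\lambda_4,l)$}{L(lambda4,l)}}\label{secfus}

This section is independent of sections \ref{secsug}--\ref{secproof}. Let $N^\nu_{\lambda\mu}$ be the dimension of the space of intertwining operators with charge space $W_\lambda$, source space $W_\mu$, and target space $W_\nu$. It is the multiplicity of $W_\nu$ in the fusion product $W_\lambda\boxtimes W_\mu$. For a root $\alpha$, let $E_\alpha$ be a non-zero root vector, and write $n_{\mu,\alpha}=2(\mu|\alpha)/(\alpha|\alpha)$.

We use the Frenkel--Zhu description of the fusion rules \cite{FZ92}, in the form given in \cite[theorem 6.2]{FF08}. Let $\lambda,\mu,\nu\in P_+(\gk,l)$, and suppose that $\beta=\nu-\mu$ is a weight of $L_\gk(\lambda)$. Then $N^\nu_{\lambda\mu}$ is the dimension of the space of vectors $v\in L_\gk(\lambda)$ of weight $\beta$ such that
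\begin{align}
E_\alpha^{\,n_{\mu,\alpha}+1}v=0\ \text{ for all simple roots }\alpha,\qquad E_\theta^{\,l-(\nu|\theta)+1}v=0.\label{fz}
\end{align}

Now let $\gk=\fk f_4$. In orthonormal coordinates, its fundamental weights are
\begin{align*}
\lambda_1=\theta=[1,1,0,0],\quad\lambda_2=[2,1,1,0],\quad\lambda_3=\tfrac12[3,1,1,1],\quad\lambda_4=[1,0,0,0].
\end{align*}
Its short roots are the permutations of $[\pm1,0,0,0]$ and the vectors $\frac12[\pm1,\pm1,\pm1,\pm1]$. They form the Weyl orbit of $\lambda_4$. So they are weights of $L_\gk(\lambda_4)$ of multiplicity one, and no weight of $L_\gk(\lambda_4)$ is longer.

\begin{thm}[\cite{Gui20c}]
Every irreducible $V^l_{\fk f_4}$-module occurs in a fusion product of finitely many copies of $L_{\fk f_4}(\lambda_4,l)$.
\end{thm}

\begin{proof}
We first show that $N^\nu_{\lambda_4\mu}=1$ whenever $\mu,\nu\in P_+(\gk,l)$ and $\beta=\nu-\mu$ is a short root. Let $E_\alpha^p$ be one of the operators in \eqref{fz}, so that $p\geq1$. Then
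\begin{align*}
|\beta+p\alpha|^2-|\beta|^2=p\,(\alpha|\alpha)(n_{\beta,\alpha}+p).
\end{align*}
The last factor equals $n_{\nu,\alpha}+1$ if $\alpha$ is simple, and $l-(\mu|\theta)+1$ if $\alpha=\theta$. In both cases it is positive, so $\beta+p\alpha$ is too long to be a weight. Hence \eqref{fz} holds on the whole weight space of $\beta$, and $N^\nu_{\lambda_4\mu}=1$.

In particular $W_0$ occurs in $W_{\lambda_4}\boxtimes W_{\lambda_4}$. Next, the differences
\begin{gather*}
\lambda_4-0=[1,0,0,0],\qquad\lambda_1-\lambda_4=[0,1,0,0],\\
\lambda_3-\lambda_4=\tfrac12[1,1,1,1],\qquad\lambda_2-\lambda_3=\tfrac12[1,1,1,-1]
\end{gather*}
are short roots whose inner product with $\theta$ is $1$. Given a non-zero $\nu\in P_+(\gk,l)$, choose a fundamental weight $\lambda_i$ with positive coefficient in $\nu$, and let $\beta$ be the above difference that begins with $\lambda_i$. Then $\mu=\nu-\beta$ is dominant integral and $(\mu|\theta)=(\nu|\theta)-1$. So $\mu\in P_+(\gk,l)$, and $W_\nu$ occurs in $W_{\lambda_4}\boxtimes W_\mu$. The theorem follows by induction on $(\nu|\theta)$.
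\end{proof}

\end{document}
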